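\documentclass[a4paper, 11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rmk}{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the regularity of minimal hypersurfaces along a common free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krummel proved that if three or more $C^{1,\mu}$ hypersurfaces with a common boundary $\Gamma$ form a stationary varifold and are not all tangent to one another, then $\Gamma$ and the hypersurfaces are smooth, and real analytic if the ambient manifold is.  We give a short proof.  We parametrize all the sheets by a single vector-valued function, in such a way that the quadratic part of their total area is its Dirichlet integral.  The regularity of $\Gamma$ then follows from the implicit function theorem and the H\"older estimate for the Newtonian potential.  No hodograph transform, complementing condition, or regularity theory for elliptic systems is used.
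\end{abstract}

\section{Introduction}

Let $(N,g)$ be a Riemannian manifold of dimension $n+1$.  We are concerned with varifolds
\begin{equation} \label{V_form}
	V = \sum_{k=1}^q \theta_k |M_k|,
\end{equation}
where the sheets $M_1,\ldots,M_q$ are embedded hypersurfaces-with-boundary in an open set $\mathcal{O} \subseteq N$, all with the same boundary $\Gamma$, and $\theta_k |M_k|$ stands for $M_k$ counted with multiplicity $\theta_k$.  Such a varifold is stationary if
\begin{equation*}
	\delta V(Y) = \sum_{k=1}^q \theta_k \int_{M_k} \op{div}_{M_k} Y \, d\mathcal{H}^n = 0
\end{equation*}
for all $C^1$ vector fields $Y$ with compact support in $\mathcal{O}$.  Our purpose is to give a simple proof of the following theorem of Krummel~\cite[Theorem 1]{Kru1}.

\begin{thm} \label{mainthm}
Suppose that $(N,g)$ is smooth (real analytic), $\mu \in (0,1)$, and $q \geq 3$.  Let $M_1,\ldots,M_q$ be distinct embedded hypersurfaces-with-boundary of class $C^{1,\mu}$ in $\mathcal{O}$ with common boundary $\Gamma$, and let $\theta_1,\ldots,\theta_q$ be positive integers for which the varifold (\ref{V_form}) is stationary.  Let $Z \in \Gamma$ be a point at which the tangent hyperplanes of the $M_k$ do not all coincide.  Then, in a neighborhood of $Z$, $\Gamma$ is a smooth (real analytic) submanifold of dimension $n-1$ and every $M_k$ is smooth (real analytic) up to $\Gamma$.
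\end{thm}

\begin{rmk}
The proof works for arbitrary real weights $\theta_k > 0$.  The hypothesis on the tangent hyperplanes enters once, as the injectivity of the linear map (\ref{defn_T}).
\end{rmk}

\begin{rmk} \label{sheetwise}
Since $V$ is stationary, each $M_k \setminus \Gamma$ is a smooth minimal hypersurface.  This is immediate if the sheets meet only along $\Gamma$, but Theorem \ref{mainthm} lets them cross and touch elsewhere, and then it needs an argument.  The fact is used without proof in~\cite{Kru1} and is a hypothesis of~\cite[Theorem 3.1]{Kru2}.  Luchese~\cite{Luc} recently proved it for graphs of any codimension in Euclidean space, using a dimension bound for branch sets.  For completeness we give a direct proof in our setting in Section \ref{sec:appendix}.  A reader who grants it, as in~\cite{Kru1,Kru2}, needs only Section \ref{sec:proof}.
\end{rmk}

Krummel's motivation was the regularity theory of Wickramasekera~\cite{Wic} for stable codimension one varifolds, which assumes that junctions of $C^{1,\mu}$ sheets do not occur.  By Theorem \ref{mainthm}, it is enough to exclude junctions of smooth (real analytic) sheets.

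The case of three sheets goes back to Kinderlehrer, Nirenberg, and Spruck~\cite{KNS}, and higher codimension is treated in~\cite{Kru2}.  The proofs in~\cite{KNS,Kru1,Kru2} share one scheme.  A partial hodograph transform, built from the difference of two of the sheets, flattens $\Gamma$.  The resulting boundary value problem is linearized, and the complementing condition is checked on exponential solutions.  Schauder estimates of Agmon--Douglis--Nirenberg type then give $C^{2,\mu}$ regularity, and Morrey's theory of general elliptic systems~\cite{Morrey} gives the rest.

We work with the area functional instead.  We describe the whole configuration by one function $u$ from a half-ball to $\R^q$, whose components are the heights of the sheets over their tangent planes.  The sheets fit together because $u$ maps the flat boundary into a fixed subspace $W$, and the quadratic part of the area is $\frac12 \int |Du|^2$.  The balance of conormals along $\Gamma$ is a natural boundary condition and never has to be written down.  The linearized problem is Laplace's equation, which we solve by a reflection.  The implicit function theorem then shows that tangential translates of $u$ depend smoothly (analytically) on the translation, and this is the regularity of $\Gamma$.

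The ingredients have precedents.  Parametrizations of triple junctions in which the tangential displacement depends linearly on the heights are used by Depner, Garcke, and Kohsaka~\cite{DGK} and, for networks, by Pluda and Pozzetta~\cite{PP}.  Schulze and White~\cite{SchW} reduce estimates at a triple edge to scalar Dirichlet and Neumann problems.  Obtaining regularity from the implicit function theorem is the parameter trick of Angenent~\cite{Ang}, with the localized translations of Escher, Pr\"uss, and Simonett~\cite{EPS}.  It has been applied to other elliptic free boundary problems, after a hodograph--Legendre transform, in~\cite{KRS,FK}; see also~\cite{KN}.  Our contribution is the variational formulation (\ref{hessian}), (\ref{critical}), which lets these devices replace the scheme above.

\section{Proof of Theorem \ref{mainthm}} \label{sec:proof}

We write \emph{regular} for smooth or real analytic, according to the hypothesis on $N$.  If $n = 1$ the sheets are geodesic arcs, so we assume $n \geq 2$.  Points of $\R^n$ are written $x = (y,t) \in \R^{n-1} \times \R$.  We let $B_r = \{|x| \leq r\}$ and $B_r^+ = B_r \cap \{t \geq 0\}$.  We use three classical facts.

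\begin{enumerate}
\item[(A)] The Newtonian potential is a bounded operator from $C^{0,\mu}(B_2)$ to $C^{2,\mu}(B_1)$, and from $C^{0,\mu}(B_2^+)$ to $C^{2,\mu}(B_1^+)$ \cite[Lemmas 4.4 and 4.10]{GT}.

\item[(B)] If $\Psi(\lambda,w)$ is a regular map of Banach spaces, defined near the origin, with $\Psi(0,0) = 0$ and $D_w\Psi(0,0)$ invertible, then near the origin its zero set is the graph of a regular map $w = \omega(\lambda)$ \cite[Section 15]{Dei}.

\item[(C)] Let $\Sigma$ be a regular open portion of the boundary of a domain $\Omega \subset \R^n$.  Let the real-valued function $f \in C^{1,\mu}(\Omega \cup \Sigma) \cap C^2(\Omega)$ solve $\sum a^{ij}(x,f,Df) D_{ij} f = b(x,f,Df)$, where $a^{ij}$ and $b$ are regular and $(a^{ij})$ is positive definite.  If $f|_\Sigma$ is regular, then $f$ is regular on $\Omega \cup \Sigma$ \cite[Lemma 6.18 and Theorem 6.19]{GT}, \cite[Section 6.7]{Morrey}.
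\end{enumerate}

Fact (C) concerns the Dirichlet problem for one equation on a given regular domain.  It plays no part in proving that $\Gamma$ is regular.

\medskip

Choose regular coordinates $(y,z) \in \R^{n-1} \times \R^2$ on $N$ such that $Z$ is the origin, $g$ is Euclidean at the origin, and $T_Z\Gamma = \R^{n-1} \times \{0\}$.  Let $e_k \in \R^2$ be the inward unit conormal of $M_k$ at $Z$, and let $\nu_k \in \R^2$ be a unit vector orthogonal to $e_k$.  Near the origin,
\begin{equation*}
	\Gamma = \{(y,\gamma(y))\}, \qquad M_k = \{ (y, \, s e_k + f_k(y,s) \nu_k) : s \geq e_k \cdot \gamma(y) \},
\end{equation*}
where $\gamma$ and $f_k$ are $C^{1,\mu}$ and vanish at the origin together with their first derivatives.  Extend each $f_k$ to a $C^{1,\mu}$ function on a full neighborhood of $0 \in \R^n$.  Since $\Gamma$ is the boundary of $M_k$,
\begin{equation} \label{dirichlet}
	f_k(y, e_k \cdot \gamma(y)) = \nu_k \cdot \gamma(y).
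\end{equation}
By Remark \ref{sheetwise}, $f_k$ solves the minimal surface equation of $g$ in $\{s > e_k \cdot \gamma(y)\}$.  In view of (\ref{dirichlet}) and (C), \emph{it suffices to prove that $\gamma$ is regular near $0$.}

\medskip

We first parametrize all the sheets over one half-ball.  The tangent hyperplanes at $Z$ do not all coincide, so the $\nu_k$ span $\R^2$ and the linear map
\begin{equation} \label{defn_T}
	T : \R^2 \rightarrow \R^q, \qquad Tz = \big( \sqrt{\theta_1} \, \nu_1 \cdot z, \ldots, \sqrt{\theta_q} \, \nu_q \cdot z \big),
\end{equation}
is injective.  Let $W$ be its image and let $P : \R^q \rightarrow \R^2$ be a linear left inverse.  For $\xi \in \R^q$ and for $\R^q$-valued functions $v$, set
\begin{equation*}
	L_k \xi = (e_k \cdot P\xi) \, e_k + \theta_k^{-1/2} \xi_k \, \nu_k, \qquad X_k[v](y,t) = \big( y, \, t e_k + L_k v(y,t) \big).
\end{equation*}
Then $L_k T z = z$, so $L_k = P$ on $W$ for every $k$.  Thus the $q$ maps $X_k[v]$ agree on $\{t = 0\}$ whenever $v(y,0) \in W$.

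Because $Df_k(0) = 0$, the finite-dimensional implicit function theorem shows that for $(y,t)$ near $0$ the equations
\begin{equation} \label{defn_u}
	u_k = \sqrt{\theta_k} \, f_k(y, \, t + e_k \cdot Pu), \qquad k = 1,\ldots,q,
\end{equation}
have a unique small solution $u(y,t) \in \R^q$.  It is of class $C^{1,\mu}$, with $u(0) = 0$ and $Du(0) = 0$.  By (\ref{dirichlet}), $T\gamma(y)$ solves (\ref{defn_u}) when $t = 0$, so
\begin{equation} \label{trace}
	u(y,0) = T\gamma(y) \in W.
\end{equation}
The map $(y,t) \mapsto (y, t + e_k \cdot Pu(y,t))$ has the identity as its differential at $0$, and by (\ref{trace}) it locally takes $\{t \geq 0\}$ onto $\{s \geq e_k \cdot \gamma(y)\}$.  So (\ref{defn_u}) says that $X_k[u]$, restricted to $\{t \geq 0\}$, parametrizes $M_k$ near $Z$.

\medskip

Next we express the area in this parametrization.  The sum of the area elements of the maps $X_k[v]$, weighted by $\theta_k$, has the form $F(x,v,Dv) \, dx$, where $F(x,\xi,p)$ is regular near $(0,0,0)$.  At $x = 0$, $\xi = 0$ the metric is Euclidean.  There, with $\tau = e_k \cdot Pv$ and $\sigma = \theta_k^{-1/2} v_k$, the Cauchy--Binet formula gives the area element of $X_k[v] = (y, (t+\tau) e_k + \sigma \nu_k)$ as
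\begin{equation*}
	\Big( (1+\tau_t)^2 + \sigma_t^2 + \big| (1+\tau_t) D_y \sigma - \sigma_t D_y \tau \big|^2 \Big)^{1/2}
	= 1 + \tau_t + \tfrac12 |D\sigma|^2 + O(|Dv|^3).
\end{equation*}
Multiplying by $\theta_k$ and summing, we obtain
\begin{equation} \label{hessian}
	F(0,0,p) = (\text{an affine function of } p) + \tfrac12 |p|^2 + O(|p|^3).
\end{equation}

Call $\varphi \in C^1(B_r^+;\R^q)$ \emph{admissible} if it vanishes near $\{|x| = r\}$ and $\varphi(y,0) \in W$ for all $y$.  We claim that for small $r > 0$,
\begin{equation} \label{critical}
	\left. \frac{d}{d\varepsilon} \right|_{\varepsilon = 0} \int_{B_r^+} F(x, u + \varepsilon \varphi, Du + \varepsilon D\varphi) \, dx = 0
	\quad \text{for all admissible } \varphi.
\end{equation}
Indeed, the left side equals $\sum_k \theta_k \int_{M_k} \op{div}_{M_k} Y_k$, where $Y_k$ is the $C^1$ vector field along $M_k$ whose value at $X_k[u](x)$ is $(0, L_k \varphi(x))$.  On $\Gamma$ every $Y_k$ equals $(0, P\varphi(y,0))$.  Multiplying this last expression by a cutoff in $z$ gives a $C^1$ vector field $Y$ on $N$, supported near $Z$, with $Y_k = Y$ on $\Gamma$ for all $k$.  Since $Y_k - Y$ vanishes on $\Gamma$, it is a limit in $W^{1,1}(M_k)$ of $C^1$ fields compactly supported in the minimal hypersurface $M_k \setminus \Gamma$.  Hence $\int_{M_k} \op{div}_{M_k} (Y_k - Y) = 0$, and the left side of (\ref{critical}) equals $\delta V(Y) = 0$.

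\medskip

By (\ref{hessian}), the only linear operator we have to invert is the Laplacian.  Let
\begin{equation*}
	\mathcal{X} = C^{1,\mu}(B_1^+;\R^q), \qquad \mathcal{Y} = C^{0,\mu}(B_1^+;\R^q)^{n+1},
\end{equation*}
and for $h = (h_0,h_1,\ldots,h_n) \in \mathcal{Y}$ write
\begin{equation*}
	\langle h, \varphi \rangle = \int_{B_1^+} \Big( h_0 \cdot \varphi + \sum_{i=1}^n h_i \cdot D_i \varphi \Big) dx.
\end{equation*}

\begin{lemma} \label{linear}
There is a bounded linear map $S : \mathcal{Y} \rightarrow \mathcal{X}$ with the following property.  If $w \in \mathcal{X}$ and $h \in \mathcal{Y}$ vanish outside $B_{1/2}$, $w(y,0) \in W$, and $\int_{B_1^+} Dw \cdot D\varphi = \langle h,\varphi \rangle$ for all admissible $\varphi$, then $w = Sh$.
\end{lemma}

\begin{proof}
Let $x^* = (y,-t)$, and let $R$ be the reflection of $\R^q$ equal to $1$ on $W$ and to $-1$ on $W^\perp$.  Fix $\zeta \in C_c^\infty(\{|x| < 1\})$ with $\zeta = 1$ on $B_{1/2}$.  For $f \in C^{0,\mu}(B_1^+)$, let $\mathcal{N}f$ be the convolution of $\zeta f$, extended by zero, with the fundamental solution of $-\Delta$.  The sum $\mathcal{N}f(x) + \mathcal{N}f(x^*)$ is the potential of the even extension of $\zeta f$.  So by (A), both $\mathcal{N}f(x)$ and $\mathcal{N}f(x^*)$ are bounded in $C^{2,\mu}(B_1^+)$ by $C\|f\|_{C^{0,\mu}}$.  Therefore
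\begin{equation*}
	Sh(x) = U(x) + RU(x^*), \qquad U = \mathcal{N}h_0 - \sum_{i=1}^n D_i \mathcal{N}h_i,
\end{equation*}
defines a bounded linear map $\mathcal{Y} \rightarrow \mathcal{X}$.

Given $w$ and $h$, extend $w$ by $w(x^*) = Rw(x)$ and by zero outside $B_1$.  The extension is Lipschitz because $w(y,0) \in W$.  For $\phi \in C_c^\infty(\R^n;\R^q)$ the function $\varphi(x) = \zeta(x) (\phi(x) + R\phi(x^*))$ is admissible, so
\begin{equation*}
	\int_{\R^n} Dw \cdot D\phi = \int_{B_1^+} Dw \cdot D\varphi = \langle h,\varphi \rangle.
\end{equation*}
In other words, $-\Delta w = H + RH^*$ as distributions on $\R^n$, where $H = h_0 - \sum_i D_i h_i$ with $h$ extended by zero, and $H^*$ is the image of $H$ under $x \mapsto x^*$.  Since $w$ has compact support, convolving with the fundamental solution gives $w = Sh$.
\end{proof}

We now rescale $u$ and translate it along the flat boundary.  For small $r > 0$ let $u_r(x) = u(rx)/r$.  Fix $\chi \in C_c^\infty(\{|x| < 1/2\})$ with $\chi(0) = 1$.  For small $a \in \R^{n-1}$, the map
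\begin{equation*}
	\Phi_a(x) = (y + \chi(x) a, \, t)
\end{equation*}
is a diffeomorphism of $B_1^+$ that preserves $\{t = 0\}$ and is the identity outside $B_{1/2}$.  In particular, composition with $\Phi_a$ permutes the admissible functions.  Since $u(0) = 0$ and $Du(0) = 0$, we have, uniformly for small $a$,
\begin{equation} \label{small}
	\|u_r\|_{\mathcal{X}} + \|u_r \circ \Phi_a\|_{\mathcal{X}} \leq C r^\mu.
\end{equation}
For $(r,a,v)$ near the origin of $\R \times \R^{n-1} \times \mathcal{X}$, define
\begin{align*}
	F^{r,a}(x,\xi,p) &= F\big( r\Phi_a(x), \, r\xi, \, p \, D\Phi_a(x)^{-1} \big) \det D\Phi_a(x), \\
	\mathcal{E}(r,a,v) &= \big( D_\xi F^{r,a}(\cdot,v,Dv), \, D_p F^{r,a}(\cdot,v,Dv) \big) \in \mathcal{Y}.
\end{align*}
The change of variables $x \mapsto r\Phi_a(x)$ turns (\ref{critical}) into
\begin{equation} \label{critical2}
	\langle \mathcal{E}(r,a,u_r \circ \Phi_a), \varphi \rangle = 0 \quad \text{for all admissible } \varphi \text{ on } B_1^+.
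\end{equation}

The map $\mathcal{E}$ is regular near the origin, even though $\chi$ is not analytic.  To see this, note that
\begin{equation*}
	\mathcal{E}(r,a,v) = G(r, \, r\Phi_a, \, rv, \, Dv, \, D\Phi_a - I),
\end{equation*}
where $G$ is a function of finitely many variables that is regular near $0$.  The arguments of $G$ are continuous polynomials in $(r,a,v)$ that vanish at the origin and have entries in the Banach algebra $C^{0,\mu}(B_1^+)$.  Composition with $G$ is a regular operation on small elements of this algebra.  In the analytic case one substitutes them into the power series of $G$.  In the smooth case Taylor's formula gives $G(f+k) = G(f) + DG(f)k + O(\|k\|^2)$ in $C^{0,\mu}$, and the same applies to every derivative of $G$.

Moreover $\mathcal{E}(0,0,v) = (0, D_pF(0,0,Dv))$, so (\ref{hessian}) gives $D_v\mathcal{E}(0,0,0) w = (0,Dw)$.  Hence the regular $\mathcal{X}$-valued map
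\begin{equation*}
	\Psi(r,a,v,w) = w - S\big[ (0,Dw) - \mathcal{E}(r,a,v+w) + \mathcal{E}(r,0,v) \big]
\end{equation*}
vanishes at the origin of $\R \times \R^{n-1} \times \mathcal{X} \times \mathcal{X}$, and $D_w\Psi$ is the identity there.  By (B), there is a regular map $\omega$ such that all zeros of $\Psi$ near the origin satisfy $w = \omega(r,a,v)$.

Take $v = u_r$ and $w = u_r \circ \Phi_a - u_r$, and let $h$ be the expression in square brackets.  Both $w$ and $h$ vanish outside $B_{1/2}$, and $w(y,0) \in W$ by (\ref{trace}).  Applying (\ref{critical2}) with $a$ and with $0$ gives $\langle h,\varphi \rangle = \int_{B_1^+} Dw \cdot D\varphi$ for all admissible $\varphi$.  By Lemma \ref{linear}, $\Psi(r,a,v,w) = 0$.  By (\ref{small}), we can therefore fix $r > 0$ so small that
\begin{equation*}
	u_r \circ \Phi_a - u_r = \omega(r,a,u_r) \quad \text{for all small } a.
\end{equation*}
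Evaluating at $x = 0$ and using (\ref{trace}), we find
\begin{equation*}
	\gamma(ra) = r P\big( \omega(r,a,u_r)(0) \big).
\end{equation*}
The right side is a regular function of $a$.  Thus $\gamma$ is regular near $0$, and Theorem \ref{mainthm} is proved. \qed

\section{Appendix: Proof of Remark \ref{sheetwise}} \label{sec:appendix}

Remark \ref{sheetwise} is the following lemma, applied in $\mathcal{O} \setminus \Gamma$.  It is a removability statement in the spirit of Rad\'o's theorem.  The device of truncating derivatives near the set where sheets touch is borrowed from the $W^{2,2}$ estimates for two-valued functions in~\cite{SW}.

\begin{lemma} \label{separation}
Let $M_1,\ldots,M_q$ be properly embedded $C^{1,\mu}$ hypersurfaces without boundary in a smooth Riemannian manifold, and let $\theta_1,\ldots,\theta_q > 0$.  If $\sum_k \theta_k |M_k|$ is stationary, then every $M_k$ is smooth and minimal.
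\end{lemma}

\begin{proof}
In local coordinates, write the minimal surface operator as
\begin{equation*}
	Qf = \op{div} A(x,f,Df) - A_0(x,f,Df),
\end{equation*}
where $A$ and $A_0$ are smooth and $D_pA$ is positive definite.  Weak $C^{1,\mu}$ solutions of $Qf = 0$ are smooth, which settles the case $q = 1$.  By induction on $q$, we need only work near a point lying on every $M_k$.  In suitable coordinates the $M_k$ are then graphs of functions $f_k \in C^{1,\mu}(\overline\Omega)$ over a ball $\Omega \subset \R^n$, and vertical variations give $\sum_k \theta_k Qf_k = 0$ weakly.  So it suffices to prove that $Qf = Q\tilde f$ weakly for any two of these functions $f, \tilde f$.  Put
\begin{equation*}
	w = f - \tilde f, \qquad \rho = \max\{ |w|, |D_1 w|, \ldots, |D_n w| \}, \qquad K = \{\rho = 0\}.
\end{equation*}
By induction, $Qf = Q\tilde f = 0$ on $\{w \neq 0\}$.  The set $\{w = 0\} \setminus K$ is a $C^1$ hypersurface, and these equations persist across it because $A(x,f,Df)$ and $A(x,\tilde f,D\tilde f)$ are continuous.  Thus $f$ and $\tilde f$ are smooth solutions in $\Omega \setminus K$.

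Fix $x_0 \in K$ and a nonnegative $\eta \in C_c^\infty(\Omega)$ equal to $1$ near $x_0$.  Let $\delta$ be the supremum of $|D\tilde f - D\tilde f(x_0)|$ on $\op{spt} \eta$.  We claim that if $\op{spt} \eta$ is small, then
\begin{equation*}
	I(\varepsilon) = \int_{\{\rho > \varepsilon\}} \eta^2 |D\rho|^2
\end{equation*}
stays bounded as $\varepsilon \downarrow 0$.  Below, constants $C$ are independent of $\eta$ and $\varepsilon$, while $C_\eta$ may depend on $\eta$.

Differentiating the two equations in $\Omega \setminus K$ and subtracting, we obtain
\begin{equation*}
	\op{div}(\tilde\alpha \, DD_j \tilde f + \tilde\beta_j) = 0, \qquad \op{div}(\alpha \, DD_j w + \beta_j) = 0.
\end{equation*}
Here $\alpha = D_pA(x,f,Df)$ and $\tilde\alpha = D_pA(x,\tilde f,D\tilde f)$ are bounded and uniformly positive definite, $|\tilde\beta_j| \leq C$, and $|\beta_j| \leq C(1 + \rho |D^2 \tilde f|)$ because $|\alpha - \tilde\alpha| \leq C\rho$.  Test the first equation with $\psi^2 (D_j \tilde f - D_j \tilde f(x_0))$, where $\psi = \eta \, (\rho - \varepsilon/2)_+$, and the second with $\eta^2 \op{sgn}(D_j w) (|D_j w| - \varepsilon)_+$.  Both test functions are Lipschitz with compact support in $\Omega \setminus K$.  Young's inequality gives
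\begin{align*}
	\int \psi^2 |D^2 \tilde f|^2 &\leq C \int \big( \delta^2 |D\psi|^2 + \psi^2 \big) \leq C_\eta + C\delta^2 I(\varepsilon/2), \\
	\int_{\{|D_j w| > \varepsilon\}} \eta^2 |DD_j w|^2 &\leq C_\eta + C \int_{\{\rho > \varepsilon\}} \eta^2 \rho^2 |D^2 \tilde f|^2 .
\end{align*}
On $\{\rho > \varepsilon\}$ we have $\eta\rho \leq 2\psi$.  At almost every point of this set, $|D\rho|$ equals either $|Dw|$ or $|DD_j w|$ for some $j$ with $|D_j w| > \varepsilon$.  Hence
\begin{equation} \label{iterate}
	I(\varepsilon) \leq C_\eta + C\delta^2 I(\varepsilon/2).
\end{equation}
Let $d = \op{dist}(\cdot,K)$.  Then $\rho \leq Cd^\mu$, and the interior Schauder estimate gives $|D^2 f| + |D^2 \tilde f| \leq C_\eta/d$ on $\op{spt} \eta \setminus K$.  So $I(\varepsilon) \leq C_\eta \varepsilon^{-2/\mu}$.  Choose $\op{spt} \eta$ so small that $C\delta^2 < 2^{-2/\mu}$ in (\ref{iterate}).  Then $(C\delta^2)^m I(2^{-m}\varepsilon) \rightarrow 0$ as $m \rightarrow \infty$, and iterating (\ref{iterate}) proves the claim.

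Finally, let $\varphi \in C_c^\infty(\Omega)$ be supported where $\eta = 1$.  Test the equation $Qf - Q\tilde f = 0$ in $\Omega \setminus K$ with $\varphi \min\{1, (\rho/\varepsilon - 1)_+\}$.  The values of $A$ and $A_0$ at $f$ and at $\tilde f$ differ by at most $C\rho$.  So the term in which the derivative falls on the second factor is at most
\begin{equation*}
	C \int_{\{\varepsilon < \rho < 2\varepsilon\}} |\varphi| \, |D\rho|,
\end{equation*}
which tends to $0$ with $\varepsilon$ by the claim.  Since the differences vanish on $K$, the other terms converge to the weak form of $Qf - Q\tilde f$ tested with $\varphi$.  Thus $Qf = Q\tilde f$ near $x_0$, and hence in $\Omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ang} S.~Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{Dei} K.~Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

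\bibitem{DGK} D.~Depner, H.~Garcke, and Y.~Kohsaka, \emph{Mean curvature flow with triple junctions in higher space dimensions}, arXiv:1207.2351.

\bibitem{EPS} J.~Escher, J.~Pr\"uss, and G.~Simonett, \emph{A new approach to the regularity of solutions for parabolic equations}, in Evolution Equations, Lecture Notes in Pure and Appl. Math. \textbf{234}, Dekker, 2003, 167--190.

\bibitem{FK} M.~Fotouhi and H.~Koch, \emph{Higher regularity of the free boundary in a semilinear system}, arXiv:2212.13321.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{KNS} D.~Kinderlehrer, L.~Nirenberg, and J.~Spruck, \emph{Regularity in elliptic free boundary problems I}, J. Analyse Math. \textbf{34} (1978), 86--119.

\bibitem{KN} H.~Koch and N.~Nadirashvili, \emph{Partial analyticity and nodal sets for nonlinear elliptic systems}, arXiv:1506.06224.

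\bibitem{KRS} H.~Koch, A.~R\"uland, and W.~Shi, \emph{The variable coefficient thin obstacle problem: higher regularity}, arXiv:1605.02002.

\bibitem{Kru1} B.~Krummel, \emph{Regularity of minimal hypersurfaces with a common free boundary}, arXiv:1309.6245.

\bibitem{Kru2} B.~Krummel, \emph{Regularity of minimal submanifolds and mean curvature flows with a common free boundary}, arXiv:1609.08036.

\bibitem{Luc} M.~Luchese, \emph{Sheetwise stationarity for stationary unions of $C^{1,\alpha}$ graphs}, arXiv:2611.26148.

\bibitem{Morrey} C.~B.~Morrey, Jr., \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.

\bibitem{PP} A.~Pluda and M.~Pozzetta, \emph{{\L}ojasiewicz--Simon inequalities for minimal networks: stability and convergence}, arXiv:2204.08921.

\bibitem{SchW} F.~Schulze and B.~White, \emph{A local regularity theorem for mean curvature flow with triple edges}, arXiv:1605.06592.

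\bibitem{SW} L.~Simon and N.~Wickramasekera, \emph{A frequency function and singular set bounds for branched minimal immersions}, Comm. Pure Appl. Math. \textbf{69} (2016), 1213--1258.

\bibitem{Wic} N.~Wickramasekera, \emph{A general regularity theory for stable codimension 1 integral varifolds}, Ann. of Math. \textbf{179} (2014), 843--1007.

\end{thebibliography}

\end{document}
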